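\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\test}{\mathscr{D}}
\newcommand{\meas}{\mathscr{M}}
\newcommand{\harm}{\mathscr{H}}
\newcommand{\cone}{\mathscr{C}}
\newcommand{\expo}{\mathscr{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The positive Liouville theorem for Lévy operators]{A short proof of the positive Liouville theorem for Lévy operators}
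\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lévy operator which is not concentrated on a proper closed subgroup. Grzywny and Kwaśnicki showed that every nonnegative solution of $L h = 0$ is, in exactly one way, a mixture of exponential solutions. Their proof is a probabilistic reduction to Deny's theorem on convolution equations. We give a direct proof of the full result, based on the maximum principle and the Krein--Milman theorem. Deny's theorem is not used, and on $\R^d \times \Z^k$ it follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Liouville's theorem and Lévy operators}

The only nonnegative solutions of $\Delta h = 0$ in $\R^d$ are constants. This form of Liouville's theorem fails as soon as a drift is added: $e^x$ solves $h'' - h' = 0$. Exponentials, however, are the only obstruction, and this remains so for \emph{Lévy operators}
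\begin{equation}
\label{eq:levy}
\begin{aligned}
 L f(x) & = \sum_{i, j = 1}^d a_{ij} \partial_{ij} f(x) + b \cdot \nabla f(x) \\
 & \qquad + \int \bigl(f(x + y) - f(x) - \ind_B(y) \, y \cdot \nabla f(x)\bigr) \nu(dy) .
\end{aligned}
\end{equation}
In this formula the matrix $(a_{ij})$ is symmetric and nonnegative definite, $b \in \R^d$, $B$ is the open unit ball, and the measure $\nu \ge 0$ has no atom at $0$ and integrates $\min\{1, |y|^2\}$. We write $\xi x$ for the dot product and define the symbol $\Psi$ by $L e^{i \xi x} = -\Psi(\xi) e^{i \xi x}$. The operator $L$ generates a Lévy process $X_t$, with $X_0 = 0$ and characteristic function $e^{-t \Psi}$; see~\cite{sato}.

\begin{definition}
\label{def:subgroup}
We say that $L$ is \emph{not concentrated on a proper closed subgroup} if $\Psi(\xi) = 0$ only when the character $x \mapsto e^{i \xi x}$ is trivial. On $\R^d$, this means that $\Psi(\xi) \ne 0$ for $\xi \ne 0$.
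\end{definition}

Equivalently, no proper closed subgroup carries the laws of all $X_t$. Indeed, $\Psi(\xi) = 0$ if and only if $e^{i \xi X_t} = 1$ almost surely for each $t$, and every proper closed subgroup lies in the kernel of a nontrivial character.

\subsection{Positive \texorpdfstring{$L$}{L}-harmonic functions}

Let $\test$ be the space of smooth functions with compact support.

\begin{definition}
\label{def:harmonic}
A locally integrable function, or a locally finite measure, $h$ is \emph{$L$-harmonic in the weak sense} if $h * L \ph = 0$ for all $\ph \in \test$. It is \emph{$L$-harmonic in the sense of Schwartz distributions} if $(h * \psi) * L \ph = 0$ for all $\ph, \psi \in \test$. In both cases the integrals are required to converge absolutely.
\end{definition}

These are the two notions used in~\cite{gk} (see Definition~1.2 and Lemma~2.1 therein). The former is written there in terms of the dual operator $L^\dagger$; it agrees with ours because $L^\dagger$ maps $\ph(x - \cdot)$ to $(L \ph)(x - \cdot)$.

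Our purpose is to give a new proof of the first main result of Grzywny and Kwaśnicki~\cite{gk} (see Theorems~1.3 and~3.2 therein). Their results on signed solutions are independent of it, and we do not discuss them. Write $e_\lambda(x) = e^{\lambda x}$, and let $\Lambda$ be the set of real vectors $\lambda$ such that $L e_\lambda = 0$ pointwise.

\begin{theorem}[see Theorem~\ref{thm:main}]
\label{thm:main:0}
Suppose that $L$ is not concentrated on a proper closed subgroup of $\R^d$. If $h \ge 0$ is $L$-harmonic in the weak sense, then there is exactly one nonnegative measure $\mu$ on $\Lambda$ such that
\[
 h(x) = \int_\Lambda e^{\lambda x} \mu(d\lambda) \qquad \text{for almost every $x$.}
\]
\end{theorem}

Theorem~\ref{thm:main} has the same generality as the result in~\cite{gk}: the group is $\R^d \times \Z^k$, $h$ is a measure, and either notion of harmonicity is allowed.

For generators of random walks the theorem is due to Deny~\cite{deny} (see Théorème~3 therein, and also the note by Choquet and Deny~\cite{cd}), whose proof rests on Choquet's theory of integral representations. Doob, Snell and Williamson~\cite{dsw} treated lattice walks by means of the Martin boundary. For general Lévy operators, bounded solutions were described by Alibaud, del Teso, Endal and Jakobsen~\cite{adej} and by Berger and Schilling~\cite{bs}. Nonnegative solutions with a suitable submultiplicative majorant were studied in~\cite{bs}, and by Berger, Schilling and Shargorodsky~\cite{bss}.

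The only earlier proof without growth restrictions that we know of is the one in~\cite{gk}, which takes Deny's theorem for granted. There, Dynkin's formula and the calculus of convolvable distributions show that $h$ is invariant under convolution with exit distributions of $X_t$. Quasi-left continuity then provides a countable mixture of exit distributions to which Deny's theorem applies, and a separate argument identifies the exponentials invariant under this mixture.

\subsection{The method and its origins}

The proof below never converts $L h = 0$ into a convolution equation. It has three parts.
\begin{enumerate}[label=(\Roman*)]
\item\label{it:1} By the maximum principle, a smooth nonnegative solution $u$ satisfies the \emph{inequality} $u * R \le u$, where $R$ is the kernel of $(1 - L)^{-1}$.
\item\label{it:2} Hence each compactly supported piece $\rho$ of $R$ splits $u$ into two nonnegative solutions, $u * \rho$ and $u - u * \rho$. This splitting passes to the \emph{closure} of the cone of solutions, and it forces the extreme rays of the closure to be exponentials.
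\item\label{it:3} Multiples of exponentials form a closed set, so the Krein--Milman theorem already gives the integral representation.
\end{enumerate}
The same inequality yields uniqueness of $\mu$.

The ingredients are classical. The principle that an extreme solution is proportional to its translates comes from~\cite{cd,deny,dsw}. The compact sets that we use are Choquet's caps, and part~\ref{it:3} is modelled on the extreme point proof of Bernstein's theorem; see~\cite{phelps} for both. The inequality in~\ref{it:1} is the analytic form of the fact that nonnegative local martingales are supermartingales. For bounded solutions, mollification is used in~\cite{adej}, and the equation $u * R = u$ appears in the works of Knopova and Schilling~\cite{ks}, Berger and Schilling~\cite{bs}, and Killick and Lee~\cite{kl}. Our contribution is the observation in~\ref{it:2} that the inequality suffices. It removes the need for exit distributions, Deny's theorem and Choquet's theorem.

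\subsection{Structure of the paper}

Section~\ref{sec:pre} fixes the notation and recalls standard facts about extreme points and Lévy operators. The proof of the theorem is in Section~\ref{sec:positive}.

\section{Preliminaries}
\label{sec:pre}

\subsection{General notation}

From now on we work on $\G = \R^d \times \Z^k$, viewed as a subgroup of $\R^n$, $n = d + k$, with Haar measure $dx$. Smoothness and derivatives refer to the first $d$ variables. Lévy operators on $\G$ are given by~\eqref{eq:levy} with $\nu$ a measure on $\G$. The definitions in Section~\ref{sec:intro} are unchanged, except that $\xi, \lambda \in \R^n$.

Let $C_c$ be the space of continuous functions on $\G$ with compact support, and let $\meas$ be the cone of nonnegative locally finite measures. We identify a function $u$ with the measure $u(x) dx$, and we write $\langle u, f \rangle = \int f \, du$. All topological notions in $\meas$ refer to the vague topology. By Riesz's theorem, $\meas$ is a closed subset of the locally convex space of all linear functionals on $C_c$, with the topology of pointwise convergence.

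If $g$ is continuous, and nonnegative outside a compact set, then
\begin{equation}
\label{eq:fatou}
 u \mapsto \langle u, g \rangle \in (-\infty, \infty] \quad \text{is lower semicontinuous on $\meas$,}
\end{equation}
because $g$ is an increasing limit of functions in $C_c$.

If $\rho \in \meas$ has compact support, then the map $u \mapsto u * \rho$ is continuous on $\meas$, and
\[
 e_\lambda * \rho = \hat{\rho}(\lambda) e_\lambda , \qquad \text{where} \quad \hat{\rho}(\lambda) = \int e^{-\lambda y} \rho(dy) .
\]

\subsection{Extreme points}

We use the Krein--Milman theorem in its integral form; see Theorems~3.23 and~3.28 in~\cite{rudin}, or Section~1 in~\cite{phelps}.

\begin{theorem}[Krein--Milman theorem]
\label{thm:km}
Let $K$ be a compact convex subset of a Hausdorff locally convex space, and let $F \subseteq K$ be a closed set which contains all extreme points of $K$. For each $h \in K$ there is a Borel probability measure $m$ on $F$ such that $\ell(h) = \int_F \ell(u) \, m(du)$ for all continuous linear functionals $\ell$.
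\end{theorem}

\subsection{Lévy operators and convolutions}

Write $L = L_0 + J$, where
\[
 J f(x) = \int_{\G \setminus B} f(x + y) \nu(dy) .
\]
Then $L_0$ is the convolution with a compactly supported distribution. In particular, $L f(x) \in (-\infty, \infty]$ is defined for every smooth $f \ge 0$. If $f \ge 0$ is smooth, $u \in \meas$, and one of $f$, $u$ has compact support, then
\begin{equation}
\label{eq:commute}
 L(u * f) = u * L f .
\end{equation}
For $L_0$ this is the associativity of a convolution in which two of the three factors have compact support, and for $J$ it is Tonelli's theorem. We also note that if $\ph \in \test$, then $L \ph$ is continuous and integrable, and if in addition $\ph \ge 0$, then $L \ph \ge 0$ outside $\supp \ph$.

The \emph{resolvent kernel} $R$ is the probability measure on $\G$ with Fourier transform
\[
 \int e^{-i \xi y} R(dy) = \frac{1}{1 + \Psi(\xi)} \, ,
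\]
namely, the law of $-X_T$ for an independent standard exponential time $T$. It has the following two properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{it:r1} If $f \in \test$, then $v = R * f$ is smooth, vanishes at infinity, and satisfies $v - L v = f$. Indeed, $v - L v = R * (f - L f)$ has the same Fourier transform as $f$.
\item\label{it:r2} If $L$ is not concentrated on a proper closed subgroup, then no proper closed subgroup of $\G$ contains $\supp R$. Otherwise, a nontrivial character $e^{i \xi x}$ would equal $1$ on $\supp R$, and so $\Psi(\xi) = 0$.
\end{enumerate}

\section{Positive harmonic functions}
\label{sec:positive}

Let $\harm$ be the convex cone of smooth functions $u \ge 0$ such that $L u = 0$ at every point, and let $\cone$ be its closure in $\meas$. By a \emph{piece} of $R$ we mean the restriction of $R$ to a compact set. The following lemma is the heart of the proof.

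\begin{lemma}
\label{lem:split}
If $u \in \cone$ and $\rho$ is a piece of $R$, then $u * \rho \in \cone$ and $u - u * \rho \in \cone$.
\end{lemma}

\begin{proof}
By continuity of $u \mapsto u * \rho$, we may assume that $u \in \harm$. Take $f \in \test$ with $0 \le f \le u$, and put $g = u - R * f$. By~\ref{it:r1},
\[
 g - L g = u - f \ge 0 .
\]
Suppose that $g$ takes a negative value. Since $u \ge 0$ and $R * f$ vanishes at infinity, $g$ attains a negative global minimum at some point $x$. There $\nabla g(x) = 0$ and each term in~\eqref{eq:levy} is nonnegative, so $g(x) \ge L g(x) \ge 0$, a contradiction. Hence $R * f \le u$, and letting $f$ increase to $u$ we obtain
\[
 0 \le u * \rho \le u * R \le u .
\]
The function $u * \rho$ is smooth, and $L(u * \rho) = \rho * L u = 0$ by~\eqref{eq:commute}. Thus, both $u * \rho$ and $u - u * \rho$ are in $\harm$.
\end{proof}

We also need the familiar description of $\expo = \{c e_\lambda : c \ge 0, \, \lambda \in \R^n\}$.

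\begin{lemma}
\label{lem:exp}
A measure $u \in \meas$ belongs to $\expo$ if and only if $u * \delta_y$ is a multiple of $u$ for all $y \in \G$. The set $\expo$ is closed, and $c$ and $\lambda$ are continuous functions of $u = c e_\lambda \in \expo \setminus \{0\}$.
\end{lemma}

\begin{proof}
Suppose that $u \ne 0$ and $u * \delta_y = \chi(y) u$ for all $y$. Then
\begin{equation}
\label{eq:chi}
 \chi(y) = \frac{\langle u * \delta_y, f \rangle}{\langle u, f \rangle} \qquad \text{whenever $f \in C_c$ and $\langle u, f \rangle \ne 0$.}
\end{equation}
Thus, $\chi$ is a continuous homomorphism of $\G$ into $(0, \infty)$, that is, $\chi = e_{-\lambda}$ for some $\lambda \in \R^n$. The measure $e_{-\lambda} u$ is translation invariant, so it equals $c \, dx$, and $u \in \expo$. The converse is clear.

It follows that $\expo$ is described by the equations $\langle u, f \rangle \, u * \delta_y = \langle u * \delta_y, f \rangle \, u$, where $f \in C_c$ and $y \in \G$, and so it is closed. Finally, fix a nonzero $f \in C_c$ with $f \ge 0$. Continuity of $\lambda$ follows from~\eqref{eq:chi} with $y$ running over the standard basis of $\R^n$, and then $c = \langle u, f \rangle / \langle e_\lambda, f \rangle$ is continuous too.
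\end{proof}

\begin{theorem}[Liouville's theorem for nonnegative measures]
\label{thm:main}
Suppose that a Lévy operator $L$ on $\G = \R^d \times \Z^k$ is not concentrated on a proper closed subgroup. If $h \in \meas$ is $L$-harmonic in either sense of Definition~\ref{def:harmonic}, then there is exactly one nonnegative measure $\mu$ on $\Lambda = \{\lambda \in \R^{d + k} : L e_\lambda = 0\}$ such that
\begin{equation}
\label{eq:main}
 h(dx) = \biggl(\int e^{\lambda x} \mu(d\lambda)\biggr) dx .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. We place $h$ in a compact convex set.} Let $\omega = \ph * \ph$, where $\ph \in \test$ is nonnegative and has integral $1$. By~\eqref{eq:commute}, under either hypothesis on $h$,
\begin{equation}
\label{eq:mollify}
 L(h * \omega) = h * L \omega = (h * \ph) * L \ph = 0 .
\end{equation}
Thus, $h * \omega \in \harm$. Letting $\supp \ph$ shrink to $\{0\}$, we see that $h \in \cone$. For the rest of the proof we keep one such $\omega$ fixed.

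Choose a continuous function $w > 0$ such that $\langle h, w \rangle \le 1$, and let
\[
 K = \{ u \in \cone : \langle u, w \rangle \le 1 \} .
\]
This convex set contains $h$, and it is closed by~\eqref{eq:fatou}. Since $|\langle u, f \rangle| \le \sup (|f| / w)$ for $u \in K$ and $f \in C_c$, it is compact by Tychonoff's theorem.

\emph{Step 2. Extreme points of $K$ belong to $\expo$.} Let $u \ne 0$ be an extreme point. If $u = u_1 + u_2$ with nonzero $u_1, u_2 \in \cone$, put $t_j = \langle u_j, w \rangle / \langle u, w \rangle$. Then $u = t_1 (u_1 / t_1) + t_2 (u_2 / t_2)$ is a convex combination of elements of $K$, and hence $u_1 = t_1 u$. By Lemma~\ref{lem:split}, it follows that $u * \rho$ is a multiple of $u$ for every piece $\rho$ of $R$.

Let $y \in \supp R$, and let $\rho_{y, \eps}$ be the restriction of $R$ to the closed ball with centre $y$ and radius $\eps$. As $\eps \to 0^+$, the measures $u * \rho_{y, \eps} / \rho_{y, \eps}(\G)$ converge to $u * \delta_y$, which is therefore a multiple of $u$ as well. The points $y \in \G$ for which $u * \delta_y$ is a multiple of $u$ form a closed subgroup. By~\ref{it:r2} this subgroup is $\G$, and so $u \in \expo$ by Lemma~\ref{lem:exp}.

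\emph{Step 3. Existence of $\mu$.} Apply Theorem~\ref{thm:km} to the closed set $F = K \cap \expo$. Write each $u \in F \setminus \{0\}$ as $c(u) e_{\lambda(u)}$, and let $\mu$ be the image of the measure $c(u) m(du)$ on $F \setminus \{0\}$ under the map $u \mapsto \lambda(u)$. Then
\[
 \langle h, f \rangle = \int_F \langle u, f \rangle \, m(du) = \int_{\R^n} \langle e_\lambda, f \rangle \, \mu(d\lambda) \qquad \text{for $f \in C_c$.}
\]
Taking $f \ge 0$, we see that $\mu$ is locally finite and, by Tonelli's theorem, that~\eqref{eq:main} holds. By construction, $e_\lambda \in \cone$ for $\mu$-almost every $\lambda$.

\emph{Step 4. The measure $\mu$ is carried by $\Lambda$.} For $u \in \meas$ let $I(u) = (u * L \omega)(0)$. This functional is lower semicontinuous by~\eqref{eq:fatou}. It vanishes on $\harm$, where $u * L \omega = L(u * \omega) = \omega * L u = 0$ by~\eqref{eq:commute}. Hence $I \le 0$ on $\cone$, and so $I(e_\lambda) \le 0$ for $\mu$-almost every $\lambda$. On the other hand, by~\eqref{eq:mollify}, \eqref{eq:main} and Fubini's theorem,
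\[
 0 = I(h) = \int I(e_\lambda) \mu(d\lambda) .
\]
Thus, $I(e_\lambda) = 0$ for $\mu$-almost every $\lambda$. Since $I(e_\lambda) = L(e_\lambda * \omega)(0) = \hat{\omega}(\lambda) L e_\lambda(0)$ with $\hat{\omega}(\lambda) > 0$, and $L e_\lambda(x) = e^{\lambda x} L e_\lambda(0)$, every such $\lambda$ belongs to $\Lambda$.

\emph{Step 5. Uniqueness.} Let $\mu$ be any nonnegative measure on $\Lambda$ which satisfies~\eqref{eq:main}. For $j \ge 0$ and pieces $\rho_1, \ldots, \rho_j$ of $R$, we have
\[
 \int_\Lambda \hat{\rho}_1(\lambda) \cdots \hat{\rho}_j(\lambda) \, \hat{\omega}(\lambda) \mu(d\lambda) = (h * \rho_1 * \cdots * \rho_j * \omega)(0) .
\]
Hence the measure $\hat{\omega} \mu$ is finite, and $h$ determines its integrals of all products $\hat{\rho}_1 \cdots \hat{\rho}_j$. These products are bounded on $\Lambda$, because Lemma~\ref{lem:split} with $u = e_\lambda$ gives $0 \le \hat{\rho}(\lambda) \le 1$. By the functional monotone class theorem (Theorem~I.21 in~\cite{dm}), two finite measures which agree on a multiplicative family of bounded functions containing $1$ agree on the $\sigma$-algebra generated by that family.

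In our case this is the Borel $\sigma$-algebra of $\Lambda$. Indeed, for $y \in \supp R$ the function
\[
 e^{-\lambda y} = \lim_{\eps \to 0^+} \frac{\hat{\rho}_{y, \eps}(\lambda)}{\rho_{y, \eps}(\G)}
\]
of $\lambda$ is measurable with respect to it, and $\supp R$ spans $\R^n$ by~\ref{it:r2}. Thus, $h$ determines $\hat{\omega} \mu$, and hence also $\mu$.
\end{proof}

\begin{remark}
Let $\sigma$ be a probability measure whose support generates a dense subgroup of $\G$. Then $L f = f * \sigma - f$ satisfies the assumption of Theorem~\ref{thm:main}, and every $h \in \meas$ with $h * \sigma = h$ is $L$-harmonic in the weak sense. For this operator Theorem~\ref{thm:main} is Deny's theorem, in the form quoted in~\cite{gk} (see Theorem~3.1 therein).
\end{remark}

\begin{remark}
When $k = 0$, Step~5 can be replaced by the uniqueness theorem for the Laplace transform. When $k > 0$, some information about $\Lambda$ is necessary: by a classical example of Stieltjes, the measures $e^{-\lambda^2 / 2} d\lambda$ and $(1 + \sin(2 \pi \lambda)) e^{-\lambda^2 / 2} d\lambda$ on $\R$ define the same mixture of exponentials on $\Z$.
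\end{remark}

\end{document}
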